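\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\CST}{\mathit{CST}}
\newcommand{\per}{\mathit{per}}
\newcommand{\expon}{\mathit{exp}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\dis}{\mathit{dis}}
\newcommand{\cv}{\mathit{cv}}
\newcommand{\nov}{\mathit{nov}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\gain}{\mathit{gain}}
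\newcommand{\st}{\mathit{start}}
\newcommand{\en}{\mathit{end}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Right}{\mathsf{Right}}
\def\dd{\mathinner{.\,.}}

\title{Linear Time Construction of Minimal Augmented Suffix Tree\\ and Chain Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimal Augmented Suffix Tree (MAST) of a string $T$ gives, for every substring of $T$, the maximum number of its pairwise non-overlapping occurrences. For a string of length $n$, Apostolico and Preparata (\emph{Algorithmica}, 1996) constructed it in $\Oh(n\log^2 n)$ time, and Brodal et al.\ (ICALP 2002) in $\Oh(n\log n)$ time. Radoszewski (ESA 2023) gave an $\Oh(n)$-time construction of the related Cover Suffix Tree (CST) and asked if the bound for the MAST can be improved. We construct the MAST deterministically in optimal $\Oh(n)$ time for a string over an integer alphabet.

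The result follows from a generalization of the CST construction. The values in the CST are sums over pairs of overlapping consecutive occurrences. We show that linear time suffices also for values obtained by scanning whole chains of overlapping occurrences while keeping a constant-sized state. The main ingredient is a new combinatorial bound: if chains are described by the runs that they pass through, then all chains of all substrings have only $\Oh(n)$ distinct descriptions.
\end{abstract}

\section{Introduction}
In the String Statistics Problem, a text $T$ of length $n$ is to be preprocessed so that, for a given string $S$, one can find the maximum number $\dis(S)$ of pairwise disjoint occurrences of $S$ in $T$. Apostolico and Preparata~\cite{AP96} introduced the Minimal Augmented Suffix Tree (MAST) for this purpose and constructed it in $\Oh(n\log^2 n)$ time. Brodal, Lyngs{\o}, \"Ostlin and Pedersen~\cite{BLOP02} reduced the time to $\Oh(n\log n)$. To our knowledge, this has remained the best bound. Recent indexes for the problem, by Bals et al.~\cite{Bals26} and by Pissis and Thankachan~\cite{PT26}, improve the space rather than the construction time.

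The Cover Suffix Tree (CST) of Kociumaka et al.~\cite{KPRRW15} is a similar structure with different annotations. Radoszewski~\cite{Rad23} improved its construction time from $\Oh(n\log n)$ to $\Oh(n)$, and left open whether his approach can speed up the construction of the MAST. We give an $\Oh(n)$-time algorithm for a class of annotations that includes those of both trees. Throughout, $T$ is over an integer alphabet $\{0,\ldots,n^{\Oh(1)}\}$, and algorithms are deterministic and work in the word RAM with $\Theta(\log n)$-bit words.

\subsection{Minimal Augmented Suffix Tree}
The MAST is obtained from the suffix tree $\ST(T)$ by making explicit as few nodes as possible so that every implicit node has the same value of $\dis$ as its nearest explicit descendant. Explicit nodes store these values. Thus $\dis(S)$ is known as soon as $S$ has been located in the tree.

The tree $\CST(T)$ is obtained from $\ST(T)$ by making explicit all \emph{square halves}, that is, strings $X$ such that $XX$ occurs in $T$. The node of a string $S$ stores the number $\cv(S)$ of positions covered by occurrences of $S$, and the number $\nov(S)$ of occurrences of $S$ that do not overlap the next one. These values and the number $\occ(S)$ of all occurrences do not determine $\dis(S)$.

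\begin{example}
The string $S=\mathrm{aba}$ has $\occ(S)=4$, $\nov(S)=2$ and $\cv(S)=10$ both in $\mathrm{ababacababa}$ and in $\mathrm{abababacaba}$. However, $\dis(S)=2$ in the first text and $\dis(S)=3$ in the second.
\end{example}

Our main result is the following. The bound is optimal, since the tree has more than $n$ nodes.

\begin{restatable}{theorem}{thmMAST}\label{thm:MAST}
The MAST of a length-$n$ string over an integer alphabet can be constructed in $\Oh(n)$ time.
\end{restatable}

\subsection{Chain statistics}\label{ss:stat}
Two consecutive occurrences of $S$ form a \emph{link} if they overlap. The distance between their starting positions is the \emph{gap} of the link. A \emph{chain} is a maximal sequence of occurrences joined by links, and a \emph{block} is a maximal sequence of successive links of a chain with equal gaps. A block of $\kappa$ links with gap $p$ has \emph{type}
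\[(p,\kappa,j),\qquad\text{where } j=\min(\lceil |S|/p\rceil,\ \kappa+1).\]
Two occurrences of the block overlap exactly when they are fewer than $j$ links apart; see Figure~\ref{fig:chain}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=0.45,yscale=0.55]
\draw (-0.5,0) node[above] {$T$};
\draw (0.5,0) rectangle (15.5,0.85);
\foreach \x/\ch in {1/a,2/a,3/b,4/a,5/a,6/b,7/a,8/a,9/b,10/a,11/a,12/a,13/b,14/a,15/a}
  {\draw (\x,0) node[above] {\ch};}
\draw (0.5,1.2) rectangle (5.5,1.6);
\draw[fill=black!25] (3.5,1.9) rectangle (8.5,2.3);
\draw (6.5,1.2) rectangle (11.5,1.6);
\draw[fill=black!25] (10.5,1.9) rectangle (15.5,2.3);
\end{tikzpicture}
\caption{A chain of $S=\mathrm{aabaa}$ with gaps $3,3,4$. Its blocks have types $(3,2,2)$ and $(4,1,2)$ and share the third occurrence. The shaded occurrences are selected by the right-to-left greedy algorithm.}
\label{fig:chain}
\end{figure}

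A \emph{chain statistic} is given by an initial state $\sigma_0$ and two functions, $\nxt$ and $\gain$, computable in $\Oh(1)$ time. States and gains occupy $\Oh(1)$ words, and gains are integers. Each chain is scanned from right to left, starting in state $\sigma_0$. A block of type $\tau$ reached in state $\sigma$ contributes $\gain(\sigma,\tau)$ and changes the state to $\nxt(\sigma,\tau)$. The \emph{value} of $S$ is the sum of the contributions over all chains of $S$.

\begin{restatable}{theorem}{thmStat}\label{thm:stat}
For every chain statistic, each implicit node of $\CST(T)$ has the same value as its nearest explicit descendant. The values of all explicit nodes can be computed in $\Oh(n)$ time.
\end{restatable}

The main theorem of~\cite{Rad23} corresponds to two statistics that need no state: the gain $\kappa$ yields $\occ(S)-\nov(S)$, and the gain $\kappa p$ yields $\cv(S)-|S|\cdot\nov(S)$. We will see that $\occ(S)-\dis(S)$ is a chain statistic with one bit of state.

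The state is the source of difficulty. In the CST every link is counted on its own, so every run of $T$ can be processed separately. The contribution of a block to $\dis(S)$ may depend on arbitrarily many other runs, and on different ones for different $S$. We divide the fragments of $T$ that begin blocks into $\Oh(n)$ polygonal \emph{cells}. Following a chain from such a fragment produces a sequence of cells, called an \emph{itinerary}. A single cell may have many itineraries, but we prove that there are only $\Oh(n)$ in total. Dynamic programming then expresses the statistic as a weighted sum of $\Oh(n)$ polygons.

Two ingredients come from~\cite{Rad23}: the description of links by runs (Lemma~\ref{lem:link}), and the use of counters along suffix links and cyclic rotations, which we adapt from triangles to weighted polygons (Lemma~\ref{lem:sum}). Evaluating the greedy algorithm on groups of overlapping occurrences is classical; compare the necklaces and chunks of~\cite{BLOP02}. So is the separate treatment of highly periodic fragments; see, e.g.,~\cite{KK19}. Overlapping runs with equal periods cause the hardest case of our analysis. They also underlie the pyramids used in~\cite{CMRRWZ25} for counting squares.

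\subsection{Applications}
Theorem~\ref{thm:MAST} gives optimal algorithms for the following problems on non-overlapping repeats.

\begin{restatable}{corollary}{corApp}\label{cor:app}
A longest substring of $T$ with at least $r$ pairwise disjoint occurrences can be found for all $r=1,\ldots,n$ for which one exists, in $\Oh(n)$ total time. The values of $\dis$ for any $h$ given fragments of $T$ can be computed in $\Oh(n+h)$ time.
\end{restatable}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the notation and known tools. Cells and itineraries are defined in Section~\ref{sec:cells}, and itineraries are counted in Section~\ref{sec:count}. Theorem~\ref{thm:stat} is proved in Section~\ref{sec:algo}, and Theorem~\ref{thm:MAST} and Corollary~\ref{cor:app} in Section~\ref{sec:MAST}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Strings}
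A \emph{fragment} $F=T[i\dd e)$ is the non-empty substring $T[i]\cdots T[e-1]$ together with its position. We write $\st(F)=i$, $\en(F)=e$ and $F+z=T[i+z\dd e+z)$, and we shift sets of fragments in the same way. Inclusions, unions and intersections of fragments refer to positions. Fragments \emph{match} if they are equal as strings. We put $T[n+1]=\#$, a symbol that occurs nowhere else.

A \emph{border} of $S$ is both a prefix and a suffix of $S$. A positive integer $p\le|S|$ is a \emph{period} of $S$ if $S$ has a border of length $|S|-p$. The smallest period is $\per(S)$. The periodicity lemma~\cite{FW65} states that if $S$ has periods $p,q$ with $p+q\le|S|$, then it has period $\gcd(p,q)$.

A \emph{run} $R=(a,b,p)$ is a fragment $T[a\dd b)$ with smallest period $p$ and length at least $2p$ that cannot be extended in either direction with period $p$. Its \emph{exponent} is $\expon(R)=(b-a)/p$. The following facts are standard~\cite{CHL07}. Every fragment $F$ with $|F|\ge2\per(F)$ lies in a unique run with period $\per(F)$. In a run with period $p$, fragments of length at least $2p$ have smallest period $p$, and matching fragments of length at least $p$ start at positions congruent modulo $p$.

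\begin{theorem}[\cite{BIINTT17}]\label{thm:runs}
The sum of exponents of all runs in $T$ is $\Oh(n)$, and all runs can be computed in $\Oh(n)$ time.
\end{theorem}

\begin{lemma}[folklore]\label{lem:folk}
\leavevmode
\begin{enumerate}[(a)]
\item Distinct runs with periods $p,q$ share fewer than $p+q$ positions, and fewer than $p$ if $p=q$.
\item If $S$ has period $q$ and a one-letter extension $S'$ of $S$ does not, then $\per(S')>|S|-q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A common part of length $p+q$ would have period $\gcd(p,q)$. So would both runs, whence $p=q$. Two fragments with period $p$ that share $p$ positions have a union with period $p$.

(b) Otherwise $S$ has period $\gcd(q,\per(S'))$. The letters at distances $q$ and $\per(S')$ from the new letter are then equal, so $S'$ has period $q$.
\end{proof}

\subsection{Compact tries}
By $\ST(T)$ we mean the suffix tree of $T\#$. We identify its explicit and implicit nodes with the strings that they spell, and we assign no values to the root. A string is \emph{branching} if its occurrences in $T\#$ are followed by at least two different symbols. The \emph{suffix link} of a branching string removes its first letter and leads to a branching string. The explicit nodes of $\CST(T)$ are those of $\ST(T)$ and the square halves.

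\begin{lemma}[\cite{Rad23}, based on~\cite{Farach97,FS98}]\label{lem:tree}
The tree $\CST(T)$ has $\Oh(n)$ explicit nodes. Its structure, with the square halves marked, can be computed in $\Oh(n)$ time.
\end{lemma}

We use the following consequence of off-line weighted ancestor queries.

\begin{theorem}[\cite{KKRRW20}]\label{thm:WA}
The nodes of $\CST(T)$ that correspond to any $h$ given fragments, and their nearest explicit descendants, can be found in $\Oh(n+h)$ time.
\end{theorem}

\section{Cells and itineraries}\label{sec:cells}
\begin{lemma}[\cite{Rad23}]\label{lem:link}
Fragments $F$ and $F+p$, where $p>0$, form a link if and only if $p<|F|$ and $F\cup(F+p)$ is contained in a run with period $p$.
\end{lemma}

\begin{lemma}\label{lem:gap}
Let $q=\per(S)$. Every gap $g$ of a link of $S$ satisfies $g\ge q$, and either $g=q$ or $g>|S|-q$. In particular, two different gaps of $S$ add up to more than $|S|$.
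\end{lemma}
\begin{proof}
A gap is a period of $S$, so $g\ge q$. If $q<g\le|S|-q$, then $q$ divides $g$ and the two occurrences share at least $q$ positions. Their union has period $q$, so there is a third occurrence between them, a contradiction.
\end{proof}

By Lemmas~\ref{lem:folk} and~\ref{lem:link}, a block with gap $p$ lies in a single run with period $p$. It consists of all shifts of one fragment by multiples of $p$ that fit in this run. For a run $R=(a,b,p)$ and integers $\kappa\ge1$ and $j\in[2\dd\kappa+1]$, let $\Cell(R,\kappa,j)$ be the set of fragments $T[i\dd e)$ such that
\begin{equation}\label{eq:cell}
a\le i<a+p,\qquad b-(\kappa+1)p<e\le b-\kappa p,\qquad
(j-1)p<e-i\le\begin{cases}jp&\text{if }j\le\kappa,\\ \infty&\text{if }j=\kappa+1.\end{cases}
\end{equation}
These are exactly the first occurrences of the blocks of type $(p,\kappa,j)$ in $R$. A \emph{cell} is a non-empty set of this form, and $(p,\kappa,j)$ is its type. For such a cell $c$, the set $\Exit(c)=c+\kappa p$ consists of the last occurrences of the same blocks.

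Cells are pairwise disjoint. For a fixed run we have $\kappa<\expon(R)$, and at most three values of $j$ are possible for each $\kappa$. By Theorem~\ref{thm:runs}, there are $\Oh(n)$ cells and they can be listed in $\Oh(n)$ time.

The \emph{itinerary} of a fragment $F$ is empty if $F$ belongs to no cell. If $F$ belongs to a cell $c$ of type $(p,\kappa,j)$, then its itinerary is $c$ followed by the itinerary of $F+\kappa p$. Thus it lists the cells of all blocks of the chain from $F$ onwards. The \emph{gap sequence} of an arbitrary fragment $F$ lists the gaps of its chain from $F$ onwards. Let $k(F)$ be the number of \emph{distinct} gaps in this sequence. For a set $\F$ of fragments, let $k(\F)=\max_{F\in\F}k(F)$.

\section{Counting itineraries}\label{sec:count}
In this section we show that there are $\Oh(n)$ distinct itineraries. We first prove that a set $\F$ of nearby fragments has only $\Oh(1+k(\F))$ gap sequences. We then partition all fragments into suitable sets and bound the sum of their values of $k$. This sum needs care. In the text $\mathrm{a}^{h}\mathrm{b}\mathrm{a}^{h+1}\mathrm{b}\cdots\mathrm{a}^{2h}$, for example, the string $\mathrm{a}^h\mathrm{b}\mathrm{a}^h$ has a chain with $\Theta(h)$ distinct gaps.

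\subsection{Gap sequences of nearby fragments}
The next lemma holds in any text; we will also apply it to an auxiliary one.

\begin{lemma}\label{lem:local}
Let $\F$ be a set of fragments with lengths in $[L,2L]$ and smallest periods greater than $L/8$, all starting in an interval of $\Oh(L)$ positions. Then the fragments of $\F$ have $\Oh(1+k(\F))$ distinct gap sequences, and $\Oh(1)$ distinct first gaps.
\end{lemma}

The proof occupies the rest of this subsection. We write $k=k(\F)$.

\paragraph{Bundles.}
A subset of $\F$ is a \emph{bundle} with \emph{core} $C$ if $\per(C)>L/8$ and each of its fragments contains $C$ and extends it by at most $L/100$ positions on each side.

The set $\F$ can be partitioned into $\Oh(1)$ bundles. Indeed, split it into $\Oh(1)$ parts in which both the starts and the ends differ by at most $L/100$. Let $C$ be the intersection of the fragments in a part, so $|C|\ge0.98L$. If $\per(C)\le L/8$, then $C$ lies in a run with period $\per(C)$, and every fragment of the part sticks out of this run. For those that stick out on the left, extend $C$ to the position just before the run. For the others, extend it to the position just after the run. By Lemma~\ref{lem:folk}(b), the new cores have smallest periods greater than $|C|-L/8>L/8$.

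We may therefore assume that $\F$ is a bundle with core $C$. A \emph{site} is an integer $z\ge0$ such that $C+z$ matches $C$. We say that $F\in\F$ \emph{occurs at} $z$ if $F+z$ matches $F$; in this case $z$ is a site. The \emph{route} of $F$ is the sequence of sites $0=z_0<z_1<\cdots$ such that $F+z_0,F+z_1,\ldots$ is the chain from $F$ onwards. Counting gap sequences is the same as counting routes.

Sites are more than $L/8$ apart, which has two consequences. First, links starting at a given site can lead to at most $16$ sites. This proves the claim on first gaps. Second, for sites $z<z'$ and $F\in\F$, the fragment $F+z'$ starts after the start of $C+z$, and $F+z$ ends before the end of $C+z'$.

\begin{lemma}\label{lem:prefix}
Fix $G\in\F$. As $F$ ranges over $\F$, the longest common prefix of the routes of $F$ and $G$ takes at most $2k+2$ values.
\end{lemma}
\begin{proof}
Let $z_0,\ldots,z_N$ be the route of $G$, and let $g_s=z_s-z_{s-1}$. The fragment from the start of $C+z_{s-1}$ to the end of $C+z_s$ is covered by two occurrences of $G$ at distance $g_s$. As a string it therefore depends only on $g_s$; call it $U(g_s)$.

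Suppose that the route of $F=XCY$ begins with $z_0,\ldots,z_t$. Then, for each $g\in\{g_1,\ldots,g_t\}$, we have $g<|F|$, the string $U(g)$ begins with $CY$ and ends with $XC$, and none of its inner copies of $C$ extends to $XCY$. If both $g_{t+1}$ and $g_{t+2}$ belong to $\{g_1,\ldots,g_t\}$, it follows that $F$ occurs at $z_{t+1}$ and that this is the next element of its route.

Hence the common prefix can end at $z_t$ only if $t\ge N-1$, or some gap appears for the first time at index $t+1$ or $t+2$.
\end{proof}

Two routes \emph{fork} if neither is a prefix of the other. If no two routes of a subset of $\F$ fork, then all are prefixes of the longest one, and Lemma~\ref{lem:prefix} bounds their number by $2k+2$. At a fork, one fragment has a link from a site $z$ to a site $z'$, and the other has a link from $z$ to a site $z''>z'$. The first fragment occurs at $z'$ and the second does not.

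Call a period $p$ of $C$ \emph{strong} if $p\le|C|-L/10$.

\begin{lemma}\label{lem:skip}
Suppose that $G\in\F$ has a link from $z$ to $z''$, and let $z'$ be a site with $z<z'<z''$. Then $p=z'-z$ and $r=z''-z'$ are strong periods, and $p+r>|C|$. Whether a fragment $H\in\F$ occurs at $z'$ depends only on $H$ and the pair $(p,r)$.
\end{lemma}
\begin{proof}
We have $p,r>L/8$ and $p+r<|G|\le|C|+L/50$, so $p,r<|C|-L/10$. Thus both are strong periods. The union $U$ of $C+z$, $C+z'$ and $C+z''$ is determined, as a string, by $(p,r)$. It contains $H+z'$, which gives the last claim.

If $p+r\le|C|$, then $C$, and hence $U$, has period $\gcd(p,r)$. Write $G=XCY$. As $U$ begins with $CY$ and ends with $XC$, the fragment $G$ occurs at $z'$. This contradicts the definition of a link.
\end{proof}

\paragraph{Few strong periods.}
Suppose that $C$ has at most $200$ strong periods. Group the fragments $H\in\F$ by the outcomes, over all pairs $(p,r)$, of the test in Lemma~\ref{lem:skip}. There are $\Oh(1)$ groups and no forks within a group. Hence there are $\Oh(1+k)$ routes.

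\paragraph{Many strong periods.}
Otherwise two strong periods differ by at most $L/100$. The longer of the two corresponding borders of $C$, call it $B$, satisfies
\[|B|\ge L/10,\qquad \delta:=\per(B)\le L/100.\]
For a site $z$, let $\Left(z)$ and $\Right(z)$ be the runs with period $\delta$ that contain the prefix $B$ and the suffix $B$ of $C+z$, respectively. Since $\per(C)>\delta$, the first run ends and the second run starts inside $C+z$, at offsets independent of $z$. So there are numbers $u,v$ such that $\en(\Left(z))=u+z$ and $\st(\Right(z))=v+z$ for all sites $z$.

The fragments of $\F$ that start before $\Left(0)$ form a bundle whose core $C'$ is $C$ extended to the position just before $\Left(0)$. This core has at most $200$ strong periods. Otherwise, by the argument above, it would have a prefix of length at least $L/10$ with a period at most $L/100$. By Lemma~\ref{lem:folk}(a), this prefix would lie in $\Left(0)$, which is false. So the previous case applies to these fragments. Symmetrically, it applies to the fragments that end after $\Right(0)$.

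From now on, every $F\in\F$ starts in $\Left(0)$ and ends in $\Right(0)$. We give it the coordinates $x=u-\st(F)$ and $y=\en(F)-v$. Let $x_z=|\Left(z)|$ and $y_z=|\Right(z)|$. Then
\begin{equation}\label{eq:occ}
F\text{ occurs at a site }z\quad\Longleftrightarrow\quad x\le x_z\ \text{ and }\ y\le y_z.
\end{equation}
A \emph{box} is a subset of $\F$ obtained by restricting each of $x$ and $y$ to $\delta$ consecutive values.

Call a strong period $p$ \emph{special} if the border of $C$ of length $|C|-p$ does not have period $\delta$. In that case the shortest prefix of $C$ without period $\delta$ occurs in $C$ at offset $p$. By Lemma~\ref{lem:folk}(b), this prefix has smallest period greater than $0.09L$. Hence there are $\Oh(1)$ special periods.

A pair of sites $z<z'$ is \emph{tame} if $z'-z$ is a special period or $\Right(z)=\Left(z')$. Otherwise it is \emph{wild}. We use the same words for links.

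\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}[(a)]
\item If $z'-z$ is a strong period that is not special, then $\Right(z)=\Left(z')$. Thus every pair of sites whose distance is a strong period is tame.
\item Over all tame pairs $z<z'$, the numbers $z'-z$, $y_z$ and $x_{z'}$ fall into $\Oh(1)$ residue classes modulo~$\delta$.
\item For a wild pair $z<z'$, all fragments with a link from $z$ to $z'$ lie in one box.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The intersection of $C+z$ and $C+z'$ has period $\delta$. It shares at least $L/10\ge\delta$ positions with each of the two runs, so it lies in both, and they are equal.

(b) Suppose that $\Right(z)=\Left(z')$. This run contains the suffix $B$ of $C+z$ and the prefix $B$ of $C+z'$, so $z'-z\equiv|C|-|B|\pmod\delta$. Moreover, $y_z=x_{z'}=z'-z+u-v$.

Now suppose that $z'-z$ is special. The run $\Right(z)$ differs from $\Right(z')$, as they start at different positions, so it does not reach the end of $C+z'$. Similarly, $\Left(z')$ does not reach the start of $C+z$. Hence $y_z$ and $x_{z'}$ are determined by the string $(C+z)\cup(C+z')$, that is, by $z'-z$.

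(c) By (a), $z'-z>|C|-L/10$, so $C+z'$ starts after the start of $\Right(z)$. The run $\Left(z')$ contains the first $\delta$ positions of $C+z'$ and differs from $\Right(z)$. By Lemma~\ref{lem:folk}(a), it ends after $\Right(z)$, and $\en(\Right(z))-\st(\Left(z'))<\delta$. If $F$ has a link from $z$ to $z'$, then
\[\st(\Left(z'))\le\st(F+z')<\en(F+z)\le\en(\Right(z)).\]
Therefore $y_z-\delta<y\le y_z$ and $x_{z'}-\delta<x\le x_{z'}$.
\end{proof}

We finish the proof of Lemma~\ref{lem:local} in three steps.

\paragraph{Step 1: all but $\Oh(1+k)$ routes come from $\Oh(1+k)$ boxes.}
Group the fragments by the outcomes of the test in Lemma~\ref{lem:skip} over all pairs of \emph{special} periods. This gives $\Oh(1)$ groups. Consider a fork within a group, with sites $z<z'<z''$. We claim that the pair $(z,z'')$ is wild. Its distance exceeds $|C|$, so it is not a special period. Suppose that $\Right(z)=\Left(z'')$. This run starts at $v+z$ and ends at $u+z''$, so it is neither $\Left(z')$ nor $\Right(z')$. By Lemma~\ref{lem:tame}(a), both $z'-z$ and $z''-z'$ are special. Then the two fragments agree on whether they occur at $z'$, a contradiction.

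The \emph{tame prefix} of a route is its longest prefix without wild links. By the claim, tame prefixes within a group do not fork. Let $G$ have the longest tame prefix in its group. The tame prefix of another fragment $F$ of the group is either that of $G$, or the longest common prefix of the routes of $F$ and $G$. By Lemma~\ref{lem:prefix}, there are $\Oh(1+k)$ tame prefixes.

This bounds the number of routes without wild links. The first wild link of any other route starts at the end of its tame prefix and leads to one of at most $16$ sites. By Lemma~\ref{lem:tame}(c), the fragments with such routes lie in $\Oh(1+k)$ boxes.

\paragraph{Step 2: each box has $\Oh(1+k)$ routes.}
Split the box according to the comparisons of $x$ and $y$ with all numbers in the residue classes of Lemma~\ref{lem:tame}(b). This gives $\Oh(1)$ parts. At a fork with sites $z<z'<z''$, the pairs $(z,z')$ and $(z',z'')$ are tame by Lemmas~\ref{lem:skip} and~\ref{lem:tame}(a). So $x_{z'}$ and $y_{z'}$ are among these numbers. By~\eqref{eq:occ}, two fragments from the same part agree on whether they occur at $z'$. Hence there are no forks within a part.

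\paragraph{Step 3: the bound of Step 2 is needed for only one box.}
Let $0=s_0<s_1<\cdots$ be all the sites. Let $\omega$ be the first index such that $(s_\omega,s_{\omega+1})$ is wild or $s_\omega$ is the last site.

A route that goes beyond $s_\omega$ has a link from some $z\le s_\omega$ to some $z''\ge s_{\omega+1}$. If there were a site strictly between $z$ and $z''$, then by Lemma~\ref{lem:skip} we would have $s_{\omega+1}-s_\omega\le|C|-L/10$. This would be a strong period, and the pair would be tame. So the link joins $s_\omega$ to $s_{\omega+1}$. By Lemma~\ref{lem:tame}(c) and Step 2, there are $\Oh(1+k)$ such routes in total.

Now consider the fragments $F$ of one box whose routes do not go beyond $s_\omega$. The route of such a fragment is determined by the following comparisons:
\begin{itemize}
\item $x$ with $x_{s_t}$, and $y$ with $y_{s_t}$, for $1\le t\le\omega$;
\item $|F|$ with those distances $s_{t'}-s_t$, for $t<t'\le\omega$, that are smaller than $2L$.
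\end{itemize}
Apart from the single number $y_{s_\omega}$, the first thresholds come from tame pairs. Each of the distances is a sum of at most $16$ distances of tame pairs. By Lemma~\ref{lem:tame}(b), all thresholds lie in $\Oh(1)$ residue classes modulo $\delta$. Each of $x$, $y$ and $|F|$ ranges over fewer than $2\delta$ consecutive values in the box, so the box has $\Oh(1)$ such routes. Together with Step 1, this gives $\Oh(1+k)$ routes and completes the proof of Lemma~\ref{lem:local}.\qed

\subsection{Zones}
A fragment $F$ is \emph{repetitive} if $|F|\ge8\per(F)$. We partition all fragments of $T$ into \emph{zones} of two kinds. Each non-empty zone has a \emph{scale}, which is a power of two, and a position called its \emph{home}.
\begin{itemize}
\item For a power of two $\mu$ and an integer $w\ge0$, the zone $\Z(\mu,w)$ consists of the non-repetitive fragments with lengths in $[\mu\dd2\mu)$ that start in $[w\mu\dd(w+1)\mu)$. It has scale $\mu$ and home $w\mu$.
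\item For a run $Q=(a,b,q)$ and an integer $t\ge8$, the zone $\Z(Q,t)$ consists of the fragments contained in $Q$ with lengths in $[tq\dd(t+1)q)$. Its scale $\mu$ satisfies $\mu\le q<2\mu$, and its home is $b-tq$.
\end{itemize}
Every fragment $F$ in a zone of scale $\mu$ satisfies $\mu/8<\per(F)<2\mu$.

An interval of $\mu$ positions contains the homes of at most two zones of scale $\mu$, one of each kind. Indeed, the homes of the zones of one run are at least $\mu$ apart. Two runs with homes in the interval share at least $7\mu$ positions, so they coincide by Lemma~\ref{lem:folk}(a). In particular, there are $\Oh(n/\mu)$ zones of scale $\mu$.

\begin{lemma}\label{lem:zone}
A zone $\Z$ intersects $\Oh(1)$ cells and $\Oh(1)$ sets $\Exit(c)$. Its fragments have $\Oh(1+k(\Z))$ distinct itineraries.
\end{lemma}
\begin{proof}
Let $\mu$ be the scale of $\Z$. We claim that the fragments of $\Z$ that belong to cells form at most two sets with the following properties. In each set the starts and the ends range over intervals of $\Oh(\mu)$ positions, there are $\Oh(1)$ first gaps, and there are $\Oh(1+k(\Z))$ gap sequences. For $\Z(\mu,w)$ this follows from Lemma~\ref{lem:local} with $L=\mu$.

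Let $\Z=\Z(Q,t)$, where $Q$ has period $q$, and let $F\in\Z$ belong to a cell. If $F+q$ lies in $Q$, then this is a cell of $Q$, so $F$ starts in the first $q$ positions of $Q$. Otherwise $F$ ends in the last $q$ positions of $Q$. This defines the two sets. To apply Lemma~\ref{lem:local}, we shorten the fragments and the text.

Put $Q_0=Q$. As long as it exists, let $Q_{s+1}$ be the run with period $q$ and length at least $tq$ that intersects $Q_s$ and starts later. By Lemma~\ref{lem:folk}(a), it is unique and shares fewer than $q$ positions with $Q_s$. The chain of any $F\in\Z$, from $F$ onwards, stays in these runs. Let $T'$ be the union of the runs $Q_s$, with $(t-4)q$ letters deleted from each $Q_s$ right after its first $2q$ letters. The shortened runs $Q'_s$ are runs of $T'$. They have lengths at least $4q$ and the same overlaps as before.

Map $F\in\Z$ to the fragment $F'$ of $Q'_0$ that has the same starting offset and length $|F|-(t-4)q\in[4q\dd5q)$. Every occurrence of $F'$ in $T'$ shares at least $q$ positions with some $Q'_s$, so it lies in $Q'_s$. The occurrences of $F$ in $Q_s$ and of $F'$ in $Q'_s$ have the same offsets from the start of the run. Their ends also have the same distances from the end of the run. Hence the gap sequence of $F'$ is that of $F$, except that each gap between different runs is decreased by $(t-4)q$. Such a gap remains greater than $3q$. So the two sequences determine each other and $k(F')=k(F)$. Lemma~\ref{lem:local}, applied in $T'$ with $L=4q$, proves the claim.

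Fix one of the sets and a first gap $g$. We have $g>\mu/8$, and distinct runs with period $g$ share fewer than $g$ positions. So the first link can lie in only $\Oh(1)$ runs. For each run, the ends of the fragments allow $\Oh(1)$ values of $\kappa$ in~\eqref{eq:cell}. Thus $\Z$ intersects $\Oh(1)$ cells. Reversing the text turns the sets $\Exit(c)$ into cells. It preserves all the properties of $\Z$ used above, so the same bound holds for these sets.

Finally, consider fragments of $\Z$ that lie in the same cell and have the same gap sequence. Any two of them intersect, by~\eqref{eq:cell}. So their corresponding links with gap $g$ span fragments that share more than $g$ positions, and therefore lie in the same run. The numbers $\kappa$ are determined by the gap sequence. By Lemma~\ref{lem:gap}, a block has $j=2$ unless its gap is the smallest gap $g_0$ of the sequence. Since $g_0>\mu/8$ and lengths in $\Z$ differ by less than $2\mu$, the number $\lceil|F|/g_0\rceil$ takes $\Oh(1)$ values. Hence each pair of a cell and a gap sequence gives $\Oh(1)$ itineraries.
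\end{proof}

\subsection{Summing over zones}
Call a zone $\Z$ of scale $\mu$ \emph{heavy} if $k(\Z)\ge100\sqrt\mu$. We show that a heavy zone is followed by a long stretch of text in which runs of large exponent are frequent.

\begin{lemma}\label{lem:heavy}
Let $\Z$ be a heavy zone with scale $\mu$ and home $\eta$, and let $k=k(\Z)$. Then $k\le2\mu$, and every interval of $10\mu$ positions contained in $[\eta+\mu,\ \eta+k\mu/16]$ contains the last position of a run with exponent at least $k/4$.
\end{lemma}
\begin{proof}
Take $F\in\Z$ with $k(F)=k$, and let $q=\per(F)$. Let $B_1,\ldots,B_h$ be all the non-empty borders of $F$ shorter than $q$, from longest to shortest. By Lemma~\ref{lem:gap}, each gap other than $q$ gives such a border. So $k-1\le h<q<2\mu$, and $k\le 2\mu$.

For $i<h$ we have $\per(B_i)=|B_i|-|B_{i+1}|$. These differences add up to less than $2\mu$, and $\lfloor h/2\rfloor\ge k/4$. So there is an index $i\le h/2$ with $\delta:=\per(B_i)\le8\mu/k\le k/8$. The string $B_i$ has at least $h/2\ge3k/8$ non-empty proper borders. Fewer than $\delta$ of them are shorter than $\delta$. By the periodicity lemma, the lengths of the others are congruent to $|B_i|$ modulo $\delta$. Hence $|B_i|/\delta\ge k/4$.

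Let $V$ be the prefix of $F$ of length $\min(|F|,2q)$. It begins with $B_i$, and $\per(V)=q>\delta$. So every occurrence of $V$ contains the last position of a run with exponent at least $k/4$. Within an occurrence of $F$, the string $V$ occurs at every multiple of $q$ at which it fits. Therefore, between the starts of the first and the last occurrence in the chain of $F$, an occurrence of $V$ starts at least once in every $3q$ positions.

The fragment $F$ starts before $\eta+\mu$. The last occurrence in its chain starts at or after $\eta+(k-3)q$. For $\Z(\mu,w)$, this is because $F$ is followed by at least $k$ links with gaps at least $q$. For $\Z(Q,t)$, the chain reaches the last occurrence in $Q$, which starts after $\eta-2q$ and is followed by at least $k-1$ links. As $(k-3)q\ge k\mu/16$ and $5q<10\mu$, each interval in the statement contains an occurrence of $V$.
\end{proof}

\begin{lemma}\label{lem:total}
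The fragments of $T$ have $\Oh(n)$ distinct itineraries.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:zone}, it suffices to show that $\sum_\Z(1+k(\Z))=\Oh(n)$. The zones that are not heavy contribute $\sum_\mu\Oh(n/\mu)\cdot\Oh(\sqrt\mu)=\Oh(n)$, where $\mu$ ranges over powers of two.

Fix a power of two $E\ge64$, and consider the heavy zones with $E\le k(\Z)<2E$. Their scales satisfy $E/2\le\mu<E^2/2500$. Divide the positions into windows of length $\Lambda=E^2/32$. For each of these zones,
\[78\mu<\Lambda\le k(\Z)\mu/16.\]
Take a window that contains the home of such a zone, and let $\mu_0$ be the smallest scale of such a zone with its home in the window. The window contains the homes of $\Oh(\Lambda/\mu)$ zones of each scale $\mu\ge\mu_0$ under consideration, so $\Oh(\Lambda/\mu_0)$ homes in total. On the other hand, apply Lemma~\ref{lem:heavy} to a zone of scale $\mu_0$ with its home in the window. It shows that $\Omega(\Lambda/\mu_0)$ distinct runs with exponent at least $E/4$ end in this window or the next one.

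Each run is counted for at most two windows. So the number of zones under consideration is at most a constant times the number of runs with exponent at least $E/4$. Summing over $E$, the heavy zones contribute
\[\Oh\Big(\sum_{R}\ \sum_{E\le4\expon(R)}E\Big)=\Oh\Big(\sum_R\expon(R)\Big)=\Oh(n)\]
by Theorem~\ref{thm:runs}.
\end{proof}

\section{Computing chain statistics}\label{sec:algo}
A \emph{polygon} is a set of fragments $T[i\dd e)$ specified by six bounds:
\begin{equation}\label{eq:poly}
i_1\le i\le i_2,\qquad e_1<e\le e_2,\qquad m_1<e-i\le m_2.
\end{equation}
Cells are polygons. We intersect polygons by keeping the stronger bound of each kind. A polygon is a system of difference constraints of constant size. So in $\Oh(1)$ time we can find its extreme values of $i$, $e$ and $e-i$, and test emptiness and equality. The difference of two polygons is a union of at most six polygons.

\subsection{The graph of cells}
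Let $\Gamma$ be the directed graph on the cells with an arc $(c,c')$ whenever $\Exit(c)\cap c'\ne\emptyset$. Itineraries are paths in $\Gamma$.

\begin{lemma}\label{lem:graph}
The graph $\Gamma$ is acyclic, has bounded in-degrees and out-degrees, and can be constructed in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
Let $F\in\Exit(c)\cap c'$, where $c$ and $c'$ are cells of runs $R=(a,b,p)$ and $R'=(a',b',p')$. These runs are distinct, since $F+p$ does not lie in $R$. The fragment $F\cup(F+p')$ lies in $R'$, starts in $R$, and is longer than $p+p'$. By Lemma~\ref{lem:folk}(a), $b'>b$. Hence $\Gamma$ is acyclic.

We show that every cell and every set $\Exit(c)$ intersects $\Oh(1)$ zones, and that these can be listed in $\Oh(1)$ time. For each pair $(\mu,w)$, let $\Q(\mu,w)$ be the list of runs with period less than $\mu/4$ and length at least $\mu$ that intersect $[w\mu\dd(w+1)\mu)$. Two such runs share fewer than $\mu/2$ positions, so each list has size $\Oh(1)$. A run $Q$ with period $q$ belongs to $\Oh(|Q|/\mu)$ lists for each $\mu$ with $4q<\mu\le|Q|$, that is, to $\Oh(\expon(Q))$ lists in total. Thus all lists can be built in $\Oh(n)$ time.

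Let $P$ be $c$ or $\Exit(c)$, for a cell $c$ with gap $p$. The fragments of $P$ are longer than $p$, their lengths differ by less than $2p$, and their starts differ by less than $p$. So $P$ splits into $\Oh(1)$ polygons $P_{\mu,w}$, each with lengths in $[\mu\dd2\mu)$ and starts in $[w\mu\dd(w+1)\mu)$. For each $Q\in\Q(\mu,w)$, with period $q$, take the polygon of fragments of $P_{\mu,w}$ that lie in $Q$ and have length at least $8q$. Together these polygons contain exactly the repetitive fragments of $P_{\mu,w}$. Subtracting them tells us if $P$ intersects $\Z(\mu,w)$.

The range of lengths in the polygon for $Q$ tells us which zones $\Z(Q,t)$ it intersects. There are $\Oh(1)$ of them. Indeed, if $q=p$, the lengths differ by less than $2q$. If $q\ne p$, they lie between $p$ and $p+q$ by Lemma~\ref{lem:gap}.

Register every cell and every set $\Exit(c)$ with the zones that it intersects. By Lemma~\ref{lem:zone}, each zone receives $\Oh(1)$ entries. Testing all pairs within each zone finds all arcs, and shows that the degrees are bounded.
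\end{proof}

\subsection{From itineraries to weighted regions}
The \emph{region} of a non-empty sequence of cells $c_1,\ldots,c_t$ is the set of fragments whose itineraries begin with this sequence. It is the polygon $\bigcap_s(c_s-d_s)$, where $d_s$ is the sum of the numbers $\kappa p$ over the cells preceding $c_s$. We represent it by the strongest of the shifted bounds~\eqref{eq:cell}, without tightening them further. For $F$ in the region, $F+d_s$ belongs to $c_s$ and matches $F$.

For a set $P$ of fragments, let $\#_S(P)$ be the number of its elements that match $S$.

\begin{lemma}\label{lem:dp}
For a chain statistic, one can compute in $\Oh(n)$ time $\Oh(n)$ regions $P$ with integer weights $w_P$ such that the value of every substring $S$ equals $\sum_Pw_P\cdot\#_S(P)$.
\end{lemma}
\begin{proof}
For each cell $c$ we build a rooted tree $\T(c)$ in which each node holds a non-empty region and a state. The root holds $c$, and the children of a node hold pairwise disjoint proper subsets of its region. We maintain the following invariant: for $F\in c$, the deepest node containing $F$ holds the state in which the right-to-left scan reaches the block that begins with $F$.

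Process the cells in reverse topological order of $\Gamma$. For a cell $c$ of type $(p,\kappa,j)$, create a root with region $c$ and state $\sigma_0$. For each arc $(c,c')$, attach to the root a copy of $\T(c')$ with every pair $(P,\sigma)$ replaced by
\[\big(c\cap(P-\kappa p),\ \nxt(\sigma,\tau')\big),\qquad\text{where $\tau'$ is the type of $c'$.}\]
If $P$ is the region of a sequence, then the new set is the region of this sequence preceded by $c$. The invariant holds: either $F+\kappa p$ belongs to no cell and the block of $F$ is the last one in its chain, or the next block begins with $F+\kappa p$ in exactly one cell $c'$.

Now delete the nodes with empty regions. Whenever a node has the same region as its parent, it is the only child; merge the two nodes and keep the state of the child. This preserves the invariant and takes one traversal.

The regions in $\T(c)$ are distinct and form a laminar family. Each is a union of classes of fragments with equal itineraries. Hence $|\T(c)|$ is at most twice the number of itineraries that begin with $c$. By Lemma~\ref{lem:total}, all the trees have $\Oh(n)$ nodes in total. By Lemma~\ref{lem:graph}, each tree is copied $\Oh(1)$ times, so the total time is $\Oh(n)$.

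Let $\tau$ be the type of $c$. A node of $\T(c)$ with state $\sigma$ gets the weight $\gain(\sigma,\tau)-\gain(\sigma',\tau)$, where $\sigma'$ is the state of its parent; for the root the second term is omitted. The weights of the nodes that contain $F\in c$ add up to the contribution of the block that begins with $F$. The first occurrence of each block lies in exactly one cell, so the formula follows.
\end{proof}

\subsection{From weighted regions to the tree}
It remains to evaluate the sum for all explicit nodes at once. This is possible because the relevant sides of regions consist of explicit nodes.

Let $P$ be a region represented by~\eqref{eq:poly}. The starts of its fragments form an interval. For each start $i$, put
\[\lo(i)=\max(e_1,\ i+m_1),\qquad \hi(i)=\min(e_2,\ i+m_2).\]
Then $T[i\dd e)\in P$ exactly when $\lo(i)<e\le\hi(i)$. Split the interval of starts according to which term attains the maximum. This divides the sequence of fragments $T[i\dd\lo(i))$ into at most two \emph{sides}, one with the fixed end $e_1$ and one with the fixed length $m_1$. Do the same for the fragments $T[i\dd\hi(i))$.

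\begin{lemma}\label{lem:sides}
A side with a fixed end consists of branching strings, and each is the suffix link of the previous one. A side with a fixed length consists of square halves, and each is obtained from the previous one by moving its first letter to the end.
\end{lemma}
\begin{proof}
The bound that defines the side comes from a shifted cell $\Cell(R,\kappa,j)-d$, where $R=(a,b,p)$. Every fragment of the side belongs to $P$, or does so after it is extended by one letter to the right. Hence it matches its shift by $d$, and this shift lies in $R$. We may therefore work with the shifted fragments.

If the end is fixed, it is $b-\kappa p$ or $b-(\kappa+1)p$. Each fragment is then followed by a letter equal to $T[b-p]$. It also matches a suffix of $R$, which is followed by $T[b]\ne T[b-p]$. So it is branching. Consecutive fragments differ by the removal of the first letter.

If the length is fixed, it is $(j-1)p$, or $jp$ with $j\le\kappa$. In both cases it is a multiple of $p$ not exceeding $\kappa p$. Each fragment ends at or before $b-\kappa p$, so it is followed within $R$ by a copy of itself. Thus it is a square half, and the next fragment is its rotation by one letter.
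\end{proof}

\begin{lemma}\label{lem:sum}
Given $\Oh(n)$ weighted regions, the function $S\mapsto\sum_Pw_P\cdot\#_S(P)$ can be evaluated at all explicit nodes of $\CST(T)$ in $\Oh(n)$ time. At an implicit node it has the same value as at the nearest explicit descendant.
\end{lemma}
\begin{proof}
For each region $P$ and each start $i$ in $P$, imagine adding $w_P$ to a counter at the node $T[i\dd\hi(i))$ and subtracting $w_P$ at the node $T[i\dd\lo(i))$. By Lemma~\ref{lem:sides}, both nodes are explicit. A string $S$ matches a fragment of $P$ starting at $i$ exactly when it is a prefix of the first string but not of the second. Hence $\sum_Pw_P\cdot\#_S(P)$ is the sum of the counters in the subtree of $S$. This proves the second claim. It also reduces the first claim to computing the counters, that is, to adding a weight to all nodes of each of $\Oh(n)$ sides.

We do this as in~\cite{Rad23}. Theorem~\ref{thm:WA} locates the endpoints of all sides. It also gives the suffix links of all branching nodes and the rotations of all square halves.

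A side with a fixed end is an upward path in the tree of suffix links. Add its weight at the bottom node of the path and subtract it at the parent of the top node. Subtree sums in the tree of suffix links then give the totals over all such sides.

For the other sides, join each square half to its rotation by one letter, if that is also a square half. Rotation is injective, so the resulting graph is a disjoint union of directed paths and cycles. Number the nodes along each component. A side is a walk in one component. Its first node and its length determine a number of full turns, which is zero on a path, and at most two intervals of nodes. One counter per cycle handles the full turns, and prefix sums handle the intervals. All these steps take $\Oh(n)$ time.
\end{proof}

\thmStat*
\begin{proof}
Build the structure of the tree by Lemma~\ref{lem:tree}, and the cells by Theorem~\ref{thm:runs}. Compute the weighted regions of Lemma~\ref{lem:dp} and apply Lemma~\ref{lem:sum} to them.
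\end{proof}

\section{Construction of the MAST}\label{sec:MAST}
Scan the occurrences of $S$ from right to left, and \emph{select} each one that overlaps no occurrence selected before. By the usual exchange argument for intervals, exactly $\dis(S)$ occurrences are selected.

\begin{lemma}\label{lem:greedy}
The function $\occ(S)-\dis(S)$ is a chain statistic with states $0$ and $1$.
\end{lemma}
\begin{proof}
Occurrences in different chains do not overlap, so the last occurrence of every chain is selected. Consider a block $F_0,\ldots,F_\kappa$ of type $(p,\kappa,j)$. Let $\sigma=1$ if $F_\kappa$ is selected, and $\sigma=0$ otherwise.

None of $F_0,\ldots,F_{\kappa-1}$ overlaps an occurrence to the right of $F_\kappa$. Indeed, if the chain continues, then its next gap $g$ differs from $p$, and $p+g>|S|$ by Lemma~\ref{lem:gap}. So the rightmost selected occurrence of the block is $F_{\kappa+\sigma-1}$, and from there every $j$th occurrence is selected. We put $\sigma_0=1$ and
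\[
\nxt(\sigma,(p,\kappa,j))=\begin{cases}1&\text{if $j$ divides }\kappa+\sigma-1,\\0&\text{otherwise,}\end{cases}
\qquad
\gain(\sigma,(p,\kappa,j))=\begin{cases}\kappa-\lfloor\kappa/j\rfloor&\text{if }\sigma=1,\\ \kappa-\lceil\kappa/j\rceil&\text{if }\sigma=0.\end{cases}
\]
The new state says whether $F_0$ is selected. The gain is the number of occurrences among $F_0,\ldots,F_{\kappa-1}$ that are not selected. Thus every occurrence that is not selected is counted exactly once.
\end{proof}

\thmMAST*
\begin{proof}
The number $\occ(S)$ is the number of leaves below $S$. It is the same at an implicit node as at its nearest explicit descendant, and one traversal computes it for all explicit nodes. By Lemma~\ref{lem:greedy} and Theorem~\ref{thm:stat}, in $\Oh(n)$ time we obtain $\dis$ at all explicit nodes of $\CST(T)$, and every implicit node has the value of its nearest explicit descendant.

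Dissolve each non-root node that has a single child with the same value. Every remaining node that is not explicit in $\ST(T)$ has a different value from its one-letter extension, so it is necessary. The resulting tree is the MAST.
\end{proof}

\corApp*
\begin{proof}
For $r=1$ the answer is $T$. For $r\ge2$, a longest string $S$ with $\dis(S)\ge r$ is an explicit internal node of the MAST, since otherwise it could be extended without changing $\dis$. For each value of $\dis$, record a longest such node with exactly this value. Then take suffix maxima of this array by length. The second claim follows from Theorem~\ref{thm:WA}, applied to $\CST(T)$ annotated with $\dis$.
\end{proof}

\section{Conclusions}\label{sec:concl}
The MAST can be built in linear time, and so can the annotation of the CST with any chain statistic. This answers the question of~\cite{Rad23} and gives optimal preprocessing time for the String Statistics Problem over integer alphabets. We made no attempt to optimize the constants in the bound on the number of itineraries.

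Two questions remain. Can the space-efficient indexes of~\cite{Bals26,PT26} be built in linear time with equally small working space? And can an index for $\dis$ be built in $o(n)$ time for a packed string over a constant-sized alphabet?

\end{document}
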